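\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Pv}{\mathsf{P}}
\newcommand{\Sv}{\mathsf{S}}
\newcommand{\Dyes}{\mathcal{D}_{\rm yes}}
\newcommand{\Dno}{\mathcal{D}_{\rm no}}

\begin{document}

\title{Nearly tight bounds for property testing of the Boolean rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that $O(d^3\log(1/\eps)/\eps^2)$ queries suffice to distinguish $(0,1)$-matrices of Boolean rank at most $d$ from matrices that are $\eps$-far from this property. The algorithm is non-adaptive and has one-sided error. The best previous bound was $\tilde O(d^4/\eps^4)$.

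We also show that $\tilde\Omega(d^3/\eps^2)$ queries are necessary, even for adaptive algorithms with two-sided error, whenever $\log(1/\eps)$ lies between $2^{\sqrt{\log d\log\log d}}$ and a small constant times $d$. In particular, neither exponent in the upper bound can be lowered while keeping the other.
\end{abstract}

\section{Introduction}

The Boolean rank of a $(0,1)$-matrix $M$ is the least number of all-ones rectangles whose union is the set of $1$-entries of $M$. It is the biclique cover number of the bipartite graph described by $M$, and its logarithm is the non-deterministic communication complexity of $M$. Computing it is NP-hard~\cite{Orlin}.

We work with the following reformulation. For sets $a,b$, let $a*b=1$ if they intersect, and let $a*b=0$ otherwise. Then $M$ has Boolean rank at most $d$ if and only if there are sets $a(x),b(y)\subseteq[d]=\{1,\dots,d\}$ such that $M[x,y]=a(x)*b(y)$ for every row $x$ and column $y$.

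\subsection{Property testing of the matrix rank}

Let $\Delta(M)$ be the smallest fraction of entries on which $M$ differs from a matrix of Boolean rank at most $d$. We call $M$ \emph{$\eps$-far} if $\Delta(M)>\eps$. A \emph{testing algorithm}~\cite{RS,GGR} receives $d$ and $0<\eps\le 1/2$, and queries entries of $M$. With probability at least $2/3$, it must accept when $\Delta(M)=0$ and reject when $M$ is $\eps$-far. It has \emph{one-sided error} if it never rejects in the first case, and it is \emph{non-adaptive} if its queries do not depend on the answers.

We denote by $Q(d,\eps)$ the least number of queries that suffices for matrices of every size, when adaptivity and two-sided error are allowed. Logarithms are in base $2$, and $\tilde O,\tilde\Omega,\tilde\Theta$ hide fixed powers of $\log(d/\eps)$.

\paragraph{The Boolean rank.}
Parnas, Ron and Shraibman~\cite{PRS} gave a non-adaptive one-sided error algorithm with $\tilde O(d^4/\eps^6)$ queries, which reads a random submatrix in full. Bshouty~\cite{Bsh23}, citing a communication with Ron, observed that a change in their analysis gives $\tilde O(d^4/\eps^4)$. This is still the bound reported in~\cite{ParSurvey,Par26}. It is also noted in~\cite{PRS} that their adaptive $O(2^{2d}/\eps)$-query algorithm for the binary rank has a variant for the Boolean rank.

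\paragraph{The real and binary rank.}
The real rank can be tested with $\tilde O(d^2/\eps)$ non-adaptive queries~\cite{BLWZ}. For the binary rank, where the rectangles must be disjoint, Parnas~\cite{Par26} gave an adaptive two-sided error algorithm with $\tilde O(d^3/\eps^2)$ queries. Bshouty~\cite{Bsh26} gave a non-adaptive one-sided error algorithm with $\tilde O(d^4/\eps^2)$ queries, and a lower bound of $\tilde\Omega(d^{3/2}/\eps)$ for such algorithms. These upper bounds use the fact that $d$ rows span all the others over the reals. This fails for the Boolean rank, which can be exponentially smaller than the real rank.

\paragraph{Relation to constraint satisfaction.}
Finding the sets $a(x),b(y)$ is a dense constraint satisfaction problem over an alphabet of size $2^d$. A random subinstance preserves the value of such a problem up to a small additive error~\cite{AFKK,BHHS,AIM}. For testing satisfiability, Sohler~\cite{Sohler} and Blais and Seth~\cite{BS} obtained sample sizes nearly linear in $1/\eps$. Their bounds grow at least linearly with the alphabet size, and so are exponential in $d$ in our setting.

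\subsection{Our results}

Our first result improves the dependence on both parameters.

\begin{theorem}\label{thm:upper}
For all $d\ge1$ and $0<\eps\le1/2$, Boolean rank at most $d$ can be tested non-adaptively, with one-sided error, using $O\bigl(d^3\log(1/\eps)/\eps^2\bigr)$ queries.
\end{theorem}

The proof appears in Section~\ref{sec:upper}. Our second result, proved in Section~\ref{sec:lower}, is a lower bound for all testing algorithms. Throughout, we write $\Lambda=\log(1/\eps)$.

\begin{theorem}\label{thm:lower}
There is a constant $c_0>0$ such that the following hold for all sufficiently large $d$.
\begin{enumerate}
\item If $2^{-c_0d}\le\eps\le c_0/d^2$, then $Q(d,\eps)\ge c_0/\eps^2$.
\item If $\log^4 d\le\Lambda\le c_0d$, then
\[
Q(d,\eps)\ \ge\ \frac{d^{\,3-9\log\log d/\log\Lambda}}{\eps^2\,\Lambda^{12}}.
\]
\end{enumerate}
\end{theorem}

Taking $\Lambda$ to be a large constant power of $\log d$ rules out a bound of $\tilde O(d^{3-\gamma}/\eps^2)$, for every $\gamma>0$. Taking $\Lambda=c_0d$ rules out ${\rm poly}(d)/\eps^{2-\gamma}$. Moreover, $d^{\log\log d/\log\Lambda}\le\Lambda$ once $\log\Lambda\ge\sqrt{\log d\log\log d}$. Hence the two theorems give:

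\begin{corollary}\label{cor:tight}
If $d$ is sufficiently large and $2^{\sqrt{\log d\log\log d}}\le\log(1/\eps)\le c_0d$, then $Q(d,\eps)=\tilde\Theta(d^3/\eps^2)$.
\end{corollary}

A restriction of the form $\Lambda=O(d)$ is unavoidable, because of the $O(2^{2d}/\eps)$ upper bound. At the other end, we do not determine the exponent of $d$ when $\eps\ge d^{-O(1)}$, and in particular when $\eps$ is constant. In Section~\ref{sec:ldc} we show that saving a power of $d$ in Theorem~\ref{thm:upper} throughout that range would imply a strong lower bound for locally decodable codes.

\section{Testing the Boolean rank}\label{sec:upper}

The algorithm selects a random submatrix, but reads only a small random part of it.

\begin{center}
\fbox{\begin{minipage}{5.6in}
\begin{algorithm}[Test of Boolean rank at most $d$ with distance parameter $\eps$]\label{alg}\mbox{}
\begin{enumerate}
\item Let $m=\Theta(d^2\log(1/\eps)/\eps)$. Draw $m$ rows and $m$ columns of $M$, uniformly and independently, with repetitions. Let $W$ be the resulting $m\times m$ matrix.
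\item Query $\lceil 4\cdot10^4\,dm/\eps\rceil$ uniform and independent entries of $W$.
\item Accept if and only if some $m\times m$ matrix of Boolean rank at most $d$ agrees with all the answers.
\end{enumerate}
\end{algorithm}
\end{minipage}}
\end{center}

The number of queries is as stated in Theorem~\ref{thm:upper}. We make no claim about the running time.

\paragraph{Proof structure.}
The main step shows that if $M$ is $\eps$-far, then $W$ is likely to be $\Omega(\eps)$-far. We treat the sampling of rows and the sampling of columns separately. Once the sets $b(y)$ are fixed, every row has a \emph{cost}, which is its error under the best choice of $a(x)$. Whether this cost is above or below $\delta$ can be estimated from a \emph{sketch}, consisting of the sets of $O(d/\delta)$ random columns. There are only $2^{O(d^2/\delta)}$ sketches. Thus $m$ rows estimate the fraction of rows of cost about $\delta$ to within a constant factor and an additive $O(d^2/(\delta m))$. These rows are weighted by $\delta$, so each scale contributes an error of only $O(d^2/m)$.

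Enumerating the labelings of a small auxiliary sample is an idea of Goldreich, Goldwasser and Ron~\cite{GGR}. Arguments over many scales also underlie the nearly linear dependence on $1/\eps$ in~\cite{Sohler,BS}.

\subsection{Central definitions}

Fix a matrix $M$, not necessarily square, and an integer $J\ge1$. For $j\in[J]$ let $t_j=16d\cdot2^j$. Let $\by=(y_1,\dots,y_{t_J})$ be a sequence of uniform and independent columns of $M$. It is used only in the analysis.

\begin{definition}[Cost of a row]
Let $b$ assign a subset of $[d]$ to each column. The \emph{cost} of row $x$ is
\[
f_b(x)=\min_{a\subseteq[d]}\ \Pr_y\bigl[M[x,y]\ne a*b(y)\bigr],
\]
where $y$ is a uniform column.
\end{definition}

The sets $a(x)$ can be chosen separately for each row, so $\Delta(M)=\min_b\E_x f_b(x)$.

\begin{definition}[Sketches and flagged rows]
A \emph{sketch of level $j$} is a sequence $\sigma=(\sigma_1,\dots,\sigma_{t_j})$ of subsets of $[d]$. It \emph{flags} row $x$ if, for every $a\subseteq[d]$, there are at least $8d$ indices $i\le t_j$ with $M[x,y_i]\ne a*\sigma_i$. Let $H_j(\by,\sigma)$ be the set of flagged rows. We write $H^b_j$ for this set when $\sigma=(b(y_1),\dots,b(y_{t_j}))$.
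\end{definition}

\subsection{Sketches estimate the cost of a row}

\begin{claim}\label{clm:sketch}
For every fixed $b$ and $x$,
\[
\frac{f_b(x)-2^{-J}}{2}\ \le\ \sum_{j=1}^J2^{-j}\Pr_{\by}\bigl[x\in H_j^b\bigr]\ \le\ 12f_b(x).
\]
\end{claim}

\begin{proof}
Write $f=f_b(x)$. For a given $j$, let $Z_a$ be the number of indices $i\le t_j$ with $M[x,y_i]\ne a*b(y_i)$. This is a binomial random variable.

Suppose that $2^{-j}\le f$. Then every $Z_a$ has mean at least $16d$, and the Chernoff bound gives $\Pr[Z_a<8d]\le e^{-2d}$. Hence $\Pr[x\in H_j^b]\ge1-2^de^{-2d}\ge1/2$. The sum of $2^{-j}$ over all such $j\in[J]$ is at least $f-2^{-J}$. This proves the left inequality.

For the right inequality, let $a$ attain the minimum in the definition of $f$. By Markov's inequality,
\[
\Pr[x\in H_j^b]\le\Pr[Z_a\ge8d]\le\frac{\E[Z_a(Z_a-1)]}{8d(8d-1)}\le\frac{(t_jf)^2}{32d^2}=8\cdot4^jf^2 .
\]
This settles the case $f=0$. Otherwise, the levels with $2^j<1/(4f)$ contribute at most $8f^2\cdot2/(4f)=4f$ to the sum. The other levels have $2^{-j}\le4f$, and contribute at most $8f$.
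\end{proof}

\subsection{A sampling lemma}

\begin{lemma}\label{lem:sampling}
Suppose that $\Delta(M)\ge\delta>0$. Let $J=\lceil\log(4/\delta)\rceil$ and $m\ge2560\,d^2J/\delta$. Let $S$ be a sequence of $m$ uniform and independent rows of $M$, and let $M_S$ be the matrix that they form. Then $\Delta(M_S)\ge\delta/96$ with probability at least $9/10$.
\end{lemma}

\begin{proof}
For a set $H$ of rows, let $\mu(H)$ be its density among the rows of $M$, and let $\mu_S(H)$ be the fraction of the terms of $S$ that belong to $H$. For a fixed $H$,
\[
\E_S\,e^{m(\mu(H)/2-\mu_S(H))}=e^{m\mu(H)/2}\bigl(1-(1-1/e)\mu(H)\bigr)^m\le1 .
\]
Take $\by$ independent of $S$. Let $\xi_j(S,\by)$ be the least non-negative number such that
\begin{equation}\label{eq:dev}
\mu(H)\le2\mu_S(H)+2\xi_j(S,\by)\qquad\text{for all the sets }H=H_j(\by,\sigma).
\end{equation}
There are $2^{dt_j}$ sketches of level $j$. So for every fixed $\by$ we have $\E_S\,e^{m\xi_j}\le1+2^{dt_j}\le e^{dt_j}$, and Jensen's inequality gives $\E_S\,\xi_j\le dt_j/m$. Therefore $\xi(S)=4\sum_j2^{-j}\E_{\by}\,\xi_j(S,\by)$ satisfies
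\[
\E_S\,\xi(S)\le64d^2J/m\le\delta/40 .
\]
Thus $\xi(S)\le\delta/4$ with probability at least $9/10$.

Fix such an $S$, and choose $b$ so that the average of $f_b$ over $S$ equals $\Delta(M_S)$. This choice does not depend on $\by$. Applying Claim~\ref{clm:sketch}, then~\eqref{eq:dev}, and then Claim~\ref{clm:sketch} again, we get
\begin{align*}
\delta-2^{-J}\ \le\ \E_xf_b(x)-2^{-J}&\ \le\ 2\sum_j2^{-j}\,\E_{\by}\,\mu(H_j^b)\\
&\ \le\ 4\sum_j2^{-j}\,\E_{\by}\,\mu_S(H_j^b)+\xi(S)\ \le\ 48\Delta(M_S)+\delta/4 .
\end{align*}
Since $2^{-J}\le\delta/4$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Deleting or repeating rows and columns does not increase the Boolean rank. So if $\Delta(M)=0$, then $W$ itself makes Algorithm~\ref{alg} accept.

Let $M$ be $\eps$-far. Apply Lemma~\ref{lem:sampling} to $M$ with $\delta=\eps$, and then to the transpose of $M_S$ with $\delta=\eps/96$. For a suitable constant in the definition of $m$, we get $\Delta(W)\ge\eps/10^4$ with probability at least $8/10$. In this case, a fixed $m\times m$ matrix of Boolean rank at most $d$ agrees with all the answers with probability at most $e^{-4dm}$. There are at most $2^{2dm}$ such matrices, and $2^{2dm}e^{-4dm}<1/10$. Hence the algorithm rejects with probability at least $7/10$. \qed

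\section{A lower bound for testing the Boolean rank}\label{sec:lower}

We build hard matrices from linear codes in which each message bit can be recovered in many disjoint ways.

\begin{definition}[Codes with disjoint recovery sets]
A \emph{$(K,D,q,t)$-code} is a linear map $\Phi:\F_2^K\to\F_2^D$ with the following property. For each $j\in[K]$ there are pairwise disjoint sets $R_{j,1},\dots,R_{j,t}$, each of at most $q$ coordinates, such that $z_j=\sum_{u\in R_{j,\theta}}\Phi(z)_u$ for all $z\in\F_2^K$ and $\theta\in[t]$.
\end{definition}

Every such code has $K,t\le D$. Theorem~\ref{thm:lower} will follow from the next lemma.

\begin{lemma}\label{lem:general}
There is an absolute constant $C$ for which the following holds. Let $r\ge2$ and $k,g\ge1$ be integers, and let $D=r^k$. Suppose that a $(K,D,q,t)$-code exists, where $K\ge2$ is a power of two, and that
\begin{equation}\label{eq:cond}
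d\ge Cgkr\,2^kD\Lambda\qquad\text{and}\qquad\Lambda\ge2\log d+Cg(kr+q).
\end{equation}
Then
\[
Q(d,\eps)\ \ge\ \frac{K^{2-1/g}\,t^2}{C\,(gkr)^2\,D\,\eps^2}.
\]
\end{lemma}

\paragraph{Proof structure.}
Think of $K$, $t$ and $D$ as close to $d$. The sets $b(y)$ of about $d/\eps$ columns store about $d^2/\eps$ unknown bits, and one more column stores an unknown index $p\in[K]$. Each row carries a string $z\in\F_2^K$, and asserts that the sum of a few of the unknown bits is $z_p$. If all the assertions can hold together, then the Boolean rank is at most $d$. If they are random, then half of them fail, and the code makes each failure cost about $t$ entries.

The data of a row is written in the positions of its zeros, whose density is about $\eps$. To find a contradiction, an algorithm needs $z_p$ in about $d^2/\eps$ rows. As it does not know $p$, it has to read about $d$ bits for each value of $z_p$ that it obtains. Each bit takes about $1/\eps$ queries.

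The construction uses several known ideas. Locally independent linear equations were used for testing lower bounds by Bogdanov, Obata and Trevisan~\cite{BOT}. Truth assignments are encoded in clique and biclique covers, with the help of guard vertices, in~\cite{CPP,CIK}. To let a row see only one of the many bits stored in a column, we use a graph with a partition into large induced matchings, that is, a Ruzsa--Szemer\'edi graph~\cite{RSz,AMS}. A power of the hypercube suffices here.

\subsection{Labelings with lists}

Let $A$ be a $(0,1)$-matrix in which every row and column has a \emph{list}, a subset of a fixed set of $\kappa$ \emph{labels}. A \emph{legal labeling} of $A$ chooses subsets $a(x),b(y)$ of the respective lists such that $A[x,y]=a(x)*b(y)$ for all $x,y$.

\begin{definition}[Guards]
For $d\ge3\kappa$, the matrix $A^+$ is obtained by adding $d$ \emph{guard rows} and $d$ \emph{guard columns} to $A$. Each label gets its own rows $G_1,G_2,G_3$ and columns $H_1,H_2,H_3$, with ones in the entries
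\[
(G_1,H_1),\quad(G_2,H_1),\quad(G_2,H_2),\quad(G_3,H_2),\quad(G_3,H_3).
\]
In addition, $G_1$ and $G_2$ have ones in the columns of $A$ that list the label, and $H_2$ and $H_3$ have ones in the rows of $A$ that list it. The remaining $d-3\kappa$ guard rows and columns form an identity matrix. All other new entries are $0$.
\end{definition}

The new entries depend only on the lists, and not on the entries of $A$.

\begin{claim}\label{clm:guards}
$A^+$ has Boolean rank at most $d$ if and only if $A$ has a legal labeling.
\end{claim}

\begin{proof}
Given a legal labeling, take three rectangles for each label. The first is $\{G_1,G_2\}$ times $H_1$ and the columns that list the label. The second is $G_2$ and the rows that chose the label, times $H_2$ and the columns that chose it. The third is $G_3$ and the rows that list the label, times $\{H_2,H_3\}$. Together with the $d-3\kappa$ remaining diagonal entries, these cover exactly the ones of $A^+$.

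Conversely, consider a cover by $d$ all-ones rectangles. The guards form a $d\times d$ triangular matrix with ones on the diagonal. No all-ones rectangle contains two of these diagonal entries, so each rectangle of the cover contains exactly one. Only a rectangle through an entry $(G_2,H_2)$ can contain both a row and a column of $A$. All its rows and columns in $A$ list the corresponding label. These rectangles therefore define a legal labeling.
\end{proof}

\subsection{The construction}

Fix parameters and a code as in Lemma~\ref{lem:general}. Identify the coordinates of the code with $U=[r]^k$, and fix distinct elements $u(1),\dots,u(t)$ of $U$. Set
\[
h=2g+2,\qquad\ell=2hkr,\qquad N=(h+\ell+1)D,\qquad T=d\cdot2^{\ell+2kr+(h+1)q+1},
\]
and let $L$ be the power of two that satisfies
\begin{equation}\label{eq:L}
\frac{t}{128N\eps}\le L<\frac{t}{64N\eps}.
\end{equation}
Then $L\le1/\eps$. For large enough $C$, the second condition in~\eqref{eq:cond} gives $L\ge T^2$.

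Consider strings made of $k$ blocks of $r$ bits. Let $X$ be the set of those in which every block has even weight, and let $Y$ be the set of those in which every block has odd weight. An element $u\in U$ selects one position in each block. For a string $x$, let $x|_u\in\{0,1\}^k$ be the selected bits, and let $x^u$ be the result of flipping them. We have $D\le|X|=|Y|=2^{k(r-1)}\le L$. So $L'=DL/|X|$ is an integer, and $L'\le L$.

\begin{definition}[Variables]
There are three kinds of Boolean variables:
\begin{itemize}
\item \emph{private} variables $\Pv_{f,u}$, for $0\le f\le\ell$ and $u\in U$;
\item \emph{shared} variables $\Sv_{s,u,\sigma}$, for $s\in[h]$, $u\in U$ and $\sigma\in\{0,1\}^k$;
\item $\log K$ \emph{pointer} variables, whose assignments we identify with the elements of $[K]$.
\end{itemize}
A \emph{literal} is a pair $(i,\beta)$, where $i$ is a variable and $\beta\in\{0,1\}$.
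\end{definition}

\begin{definition}[Main rows]
There is a \emph{main row} $w$ for every choice of the following components:
\begin{itemize}
\item a string $z\in\F_2^K$;
\item a triple $(x_s,\lambda_s,j_s)\in X\times[L']\times[K]$ for each $s\in[h]$;
\item a number $\nu_i\in[L/2]$ for each private variable $i$.
\end{itemize}
The $h$ triples form the \emph{address} of $w$. The \emph{header} of $w$ is $\alpha=(x_s,j_s)_{s\in[h]}$. We write headers as strings of $\ell$ bits, using a fixed injective encoding. The row defines an assignment $\pi_w$ to the private variables:
\[
\pi_w(\Pv_{0,u})=\Phi(z)_u,\qquad\pi_w(\Pv_{f,u})=\alpha_f\quad(1\le f\le\ell).
\]
The \emph{domain} $I(w)$ consists of all private and pointer variables, and the variables $\Sv_{s,u,x_s|_u}$ for $s\in[h]$ and $u\in U$.
\end{definition}

\begin{definition}[Clauses]
For $p\in[K]$, a header $\alpha=(x_s,j_s)_s$ and $\theta\in[t]$, let
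\[
V(p,\alpha,\theta)=\{\Pv_{0,u}:u\in R_{p,\theta}\}\ \cup\ \{\Sv_{s,u,x_s|_u}:s\in[h],\ u\in R_{j_s,\theta}\}.
\]
A \emph{clause of type $(p,\alpha,\theta)$} is a partial assignment that gives the value $p$ to the pointer variables, the value $\alpha$ to $(\Pv_{1,u(\theta)},\dots,\Pv_{\ell,u(\theta)})$, and values of odd sum to the variables of $V(p,\alpha,\theta)$. It assigns no other variables.
\end{definition}

Clauses play the role of forbidden patterns. There are at most $K\cdot2^\ell\cdot t\cdot2^{(h+1)q}\le T/(2d)$ of them.

\begin{definition}[The matrix $A$]
Each column $c$ of $A$ has a domain $I(c)$ of variables, and some columns have a \emph{prescribed} assignment to their domain. The columns are as follows.
\begin{enumerate}
\item For each private variable $i$, a \emph{private region} of $L$ columns $(i,\beta,\nu)$, where $\beta\in\{0,1\}$ and $\nu\in[L/2]$. The domain is $\{i\}$, with prescribed value $\beta$.
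\item For each $s\in[h]$, a \emph{shared region} of $DL$ columns $(s,y,\lambda)$, where $y\in Y$ and $\lambda\in[L']$. The domain is $\{\Sv_{s,u,y^u|_u}:u\in U\}$.
\item A column $\star$, whose domain is the set of pointer variables.
\item A column for each clause, with that clause as its prescribed assignment.
\end{enumerate}
The $NL$ columns of the first two kinds are the \emph{main columns}.

The \emph{zero columns} of a main row $w$ are $\star$, the columns $(i,\pi_w(i),\nu_i)$ for all private $i$, and the columns $(s,x_s^u,\lambda_s)$ for all $s\in[h]$ and $u\in U$. The row has $0$ in these columns and $1$ in all others. Besides the main rows, $A$ has a \emph{demand row} for each variable $i$. It has $1$ in column $c$ if and only if $i\in I(c)$.
\end{definition}

\begin{claim}\label{clm:zeros}
The matrix $A$ has the following properties.
\begin{enumerate}
\item Let $w$ be a main row. Each variable of $I(w)$ is in the domain of exactly one zero column of $w$. The domain of each zero column other than $\star$ contains exactly one variable of $I(w)$. For the column $(s,x_s^u,\lambda_s)$, this variable is $\Sv_{s,u,x_s|_u}$.
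\item Each main column is a zero column of at most a $2/L$ fraction of the main rows.
\item The ones of the block formed by the main rows and main columns can be covered by $2((\ell+1)D+h)\log L+2hkr^2$ all-ones rectangles inside this block.
\end{enumerate}
\end{claim}

\begin{proof}
(1) This is immediate for private and pointer variables. Let $y=x_s^u$. The variable $\Sv_{s,u',x_s|_{u'}}$ is in the domain of $(s,y,\lambda_s)$ if and only if $x_s|_{u'}=y^{u'}|_{u'}$. This says that $x_s$ and $y$ differ in all the positions selected by $u'$, which happens exactly when $u'=u$.

(2) A zero in column $(i,\beta,\nu)$ requires $\nu_i=\nu$. A zero in column $(s,y,\lambda)$ occurs for exactly $D$ of the $DL$ values of $(x_s,\lambda_s)$.

(3) Name the columns of a private region by strings of $\log L$ bits. An entry is $1$ exactly when the name of its column differs in some bit from the name of the row's zero column in that region. This gives $2\log L$ rectangles.

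In a shared region, corresponding blocks of $x_s$ and $y$ are at odd distance. So an entry is $1$ exactly when $\lambda\ne\lambda_s$, or $x_s$ and $y$ differ in two positions of the same block. The first case is covered by at most $2\log L$ rectangles, and the second by $4k\binom r2$ rectangles.
\end{proof}

We now specify the lists. The labels are the literals, together with one \emph{filler} for each rectangle in Item~3 of Claim~\ref{clm:zeros}.
\begin{itemize}
\item A main row lists all labels. The demand row of $i$ lists $(i,0)$ and $(i,1)$.
\item A column $c$ with a prescribed assignment $\rho$ lists the literals $(i,1-\rho(i))$ for $i\in I(c)$. Any other column lists both literals of each $i\in I(c)$. Main columns also list all fillers.
\end{itemize}
The number of labels is $\kappa=O(gkr2^kD\Lambda)$. So $3\kappa\le d$ by~\eqref{eq:cond}, and $A^+$ is defined.

A row or column of $A^+$ that is not main is called \emph{special}. There are at most $T$ special rows and at most $T$ special columns. All main rows have the same entries in the special columns.

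\subsection{Rows that agree with a key give rank at most $d$}

A \emph{key} $(p,v)$ consists of an index $p\in[K]$ and a vector $v_{s,x,\lambda}\in\F_2^K$ for each $s\in[h]$, $x\in X$ and $\lambda\in[L']$. A main row \emph{agrees} with the key if
\begin{equation}\label{eq:agree}
z_p+\sum_{s=1}^h(v_{s,x_s,\lambda_s})_{j_s}=0\quad\text{in }\F_2 .
\end{equation}
Exactly half of the main rows agree with any given key.

\begin{lemma}\label{lem:yes}
Fix a key, and delete from $A^+$ the main rows that do not agree with it. The remaining matrix has Boolean rank at most $d$.
\end{lemma}

\begin{proof}
By Claim~\ref{clm:guards}, it suffices to find a legal labeling of what remains of $A$. We first give each column $c$ an assignment $\rho_c$ to its domain. We use the prescribed assignment when there is one, and we give $\star$ the value $p$. For $c=(s,y,\lambda)$ we set
\[
\rho_c(\Sv_{s,u,y^u|_u})=\Phi(v_{s,y^u,\lambda})_u .
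\]
Each remaining main row $w$ gets an assignment $\rho_w$ to $I(w)$. It equals $\pi_w$ on the private variables and $p$ on the pointer variables, and
\[
\rho_w(\Sv_{s,u,x_s|_u})=\Phi(v_{s,x_s,\lambda_s})_u .
\]
Let $a(w)$ contain the literals $(i,\rho_w(i))$, and let $b(c)$ contain the literals $(i,1-\rho_c(i))$. Thus $w$ and $c$ share a literal exactly when $\rho_w$ and $\rho_c$ disagree on a common variable. Give each filler to the rows and columns of its rectangle, and give each demand row its whole list.

All lists are respected, and the entries of the demand rows are correct. The fillers cover all the ones of the main block and no zeros. By Item~1 of Claim~\ref{clm:zeros}, $\rho_w$ is consistent with $\rho_c$ for every zero column $c$ of $w$. So the zeros of the main rows are correct as well.

It remains to check that $\rho_w$ disagrees with every clause. This is clear unless the clause has type $(p,\alpha,\theta)$, where $\alpha$ is the header of $w$. In that case, by the recovery property of the code, the sum of $\rho_w$ over $V(p,\alpha,\theta)$ is the left side of~\eqref{eq:agree}. This sum is even, whereas that of the clause is odd.
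\end{proof}

\subsection{The full matrix is far from rank $d$}

Spread a weight of $1/2$ uniformly over the main rows of $A^+$, and a weight of $1/2$ uniformly over its special rows. Do the same for the columns. The weight of an entry is the product of the weights of its row and column.

\begin{lemma}\label{lem:no}
Every matrix $A'$ of Boolean rank at most $d$ differs from $A^+$ on entries of total weight at least $t/(32NL)$.
\end{lemma}

\begin{proof}
Call an entry on which the matrices differ an \emph{error}, and suppose that the errors have total weight $\eta<t/(32NL)$. Then $\eta<1/(4T^2)$, so no error lies in both a special row and a special column. Call a main row \emph{spoiled} if it has an error in a special column. Call a main column spoiled if it has an error in a special row. At most a $4T\eta$ fraction of the main rows, and of the main columns, are spoiled.

Delete the spoiled rows and columns from $A'$. The remaining guard entries are all correct. By Claim~\ref{clm:guards}, the remaining non-guard part of $A'$ has a legal labeling $(a,b)$.

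\emph{Assignments to the columns.} Let $c$ be a column of $A$ that is not spoiled, and let $i\in I(c)$. The demand row of $i$ has a $1$ in column $c$ of $A'$, so $b(c)$ contains a literal of $i$. Choose $\rho_c(i)$ such that
\begin{equation}\label{eq:column}
(i,1-\rho_c(i))\in b(c).
\end{equation}
If $c$ has a prescribed assignment, then its list forces $\rho_c$ to be that assignment. For a spoiled column, let $\rho_c$ be the prescribed assignment if there is one, and an arbitrary assignment otherwise. Let $p\in[K]$ be the value of $\rho_\star$.

\emph{Assignments to the rows.} For every main row $w$, spoiled or not, define $\rho_w$ on $I(w)$ by copying each variable from the unique zero column of $w$ whose domain contains it. Then $\rho_w$ equals $\pi_w$ on the private variables and $p$ on the pointer variables. Its values on the shared variables depend only on the address of $w$.

Say that $w$ \emph{violates} $\theta\in[t]$ if $\rho_w$ has odd sum on $V(p,\alpha,\theta)$, where $\alpha$ is the header of $w$. This sum is $z_p$ plus a function of $\theta$ and the address. Hence a uniform main row violates exactly $t/2$ indices in expectation.

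\emph{Charging the violations.} Suppose that $w$ is not spoiled and violates $\theta$. Then $\rho_w$ extends a clause of type $(p,\alpha,\theta)$, and $A'$ has a $1$ in row $w$ and the column of this clause. So $a(w)$ contains $(i,1-\rho_w(i))$ for some variable $i$ of the clause. Let $c$ be the zero column of $w$ with $i\in I(c)$. If $c$ is not spoiled, then~\eqref{eq:column} gives $A'[w,c]=1$, which is an error.

In particular $c\ne\star$, since $w$ is not spoiled. So $i$ is not a pointer variable. For fixed $p$ and $\alpha$, clauses with different values of $\theta$ have only the pointer variables in common. By Item~1 of Claim~\ref{clm:zeros}, different violated indices therefore give different main columns $c$. Thus the number of indices that $w$ violates is at most the number of its spoiled zero columns plus the number of its errors in main columns.

Now average over all main rows. The spoiled rows contribute at most $4T\eta t$ violations. There are at most $4T\eta NL$ spoiled columns, so by Item~2 of Claim~\ref{clm:zeros} a main row has at most $8T\eta N$ spoiled zero columns on average. It has at most $4\eta NL$ errors in main columns on average. Since $t\le N$ and $T\le L$,
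\[
t/2\ \le\ 4T\eta t+8T\eta N+4\eta NL\ \le\ 16\eta NL\ <\ t/2,
\]
a contradiction.
\end{proof}

\subsection{Two distributions that are hard to distinguish}

Let $n$ be large, with $n/2$ divisible by the numbers of main columns, of special columns and of special rows. We form an $n\times n$ matrix $M$ from copies of the rows and columns of $A^+$. Half of its columns are divided equally among the main columns, and half among the special columns. Half of its rows are divided equally among the special rows. All of this is done in a fixed way. The other $n/2$ rows are the \emph{random rows}:
\begin{itemize}
\item In $\Dno$, they are independent uniform main rows.
\item In $\Dyes$, a uniform key is drawn first. The random rows are then independent and uniform among the main rows that agree with it.
\end{itemize}

\begin{claim}\label{clm:dist}
A matrix drawn from $\Dyes$ always has Boolean rank at most $d$. For large enough $n$, a matrix drawn from $\Dno$ is $\eps$-far with probability at least $0.99$.
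\end{claim}

\begin{proof}
The first statement follows from Lemma~\ref{lem:yes}. Under $\Dno$, with probability tending to $1$, every main row occurs at least half its expected number of times. Suppose that this happens, and let $M'$ be a closest matrix to $M$ of Boolean rank at most $d$. Select, uniformly and independently, one copy of each row and column of $A^+$. The corresponding submatrix of $M'$ has Boolean rank at most $d$, and the expected weight of its disagreement with $A^+$ is at most $2\Delta(M)$. Lemma~\ref{lem:no} and~\eqref{eq:L} give $\Delta(M)\ge t/(64NL)>\eps$.
\end{proof}

Let $\Gamma=DLK$ be the number of possible values of a triple $(x_s,\lambda_s,j_s)$, and let
\[
B=\frac{\Gamma}{8\,(1100K)^{1/g}}.
\]

\begin{lemma}\label{lem:indist}
If a deterministic adaptive algorithm makes at most $Q\le BKL/400$ queries, then its acceptance probabilities under $\Dyes$ and $\Dno$ differ by less than $0.06$.
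\end{lemma}

To prove the lemma we give the algorithm extra information. Only queries to a random row and a main column matter, since all other entries are fixed. A query to a copy of $(i,\beta,\nu)$ is a \emph{hit} if $\nu=\nu_i$, whatever $\beta$ is. A query to a shared region is a hit if the entry is $0$. The algorithm is told whether each query is a hit.

A region of a random row becomes \emph{exposed} at the first hit in it, or at the $(L/4)$-th query to it, whichever comes first. At that moment the algorithm is told the address of the row, and the row is \emph{open} from then on. If the region is the private region of $i$, then the algorithm is also told $\nu_i$ and $\pi_w(i)$.

This information determines the queried entries. We may assume that the algorithm never queries an exposed private region, or a shared region of an open row, since it knows all the entries there. The \emph{transcript} is the sequence of everything that it is told.

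Each piece of information restricts the components of a row separately. Hence, under $\Dno$ and conditioned on the transcript so far, all the components of all the random rows are independent, and each is uniform over its remaining values. In an unexposed private region, at least $L/4$ values of $\nu_i$ remain. A miss in a shared region excludes at most $DK$ values of its triple, so in a row that is not open each triple has at least $3\Gamma/4$ remaining values. It follows that each query is a hit with conditional probability at most $4/L$. At most $4Q/L$ exposures occur without a hit. Therefore the number $Z$ of exposures satisfies
\begin{equation}\label{eq:exposures}
\E_{\rm no}[Z]\le8Q/L\le BK/50 .
\end{equation}

View an address as a vector in $(\F_2^\Gamma)^h$, with a single $1$ in each of its $h$ parts. The sum over $s$ in~\eqref{eq:agree} is then the inner product of the address with $v$.

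\begin{claim}\label{clm:independent}
Under $\Dno$, with probability at least $1-1/99$, every set of at most $B$ rows, among the first $\lfloor BK\rfloor$ rows opened, has linearly independent addresses.
\end{claim}

\begin{proof}
List the addresses in the order in which the rows are opened. If there are fewer than $\lfloor BK\rfloor$, append independent uniform addresses. If a row is opened by a query to a shared region, call the triple of that region \emph{exceptional}. Condition on the history before a row is opened, and on whether the opening query is a hit. The non-exceptional triples of the row are then independent, and each takes any given value with probability at most $2/\Gamma$.

Fix a set of $\omega$ positions in the list, where $1\le\omega\le B$. Call a triple in one of these addresses a \emph{repeat} if it equals the triple with the same index $s$ in an earlier address of the set. If the $\omega$ addresses sum to zero, then at least half of their $h\omega$ triples are repeats. So at least $h\omega/2-\omega=g\omega$ triples are non-exceptional repeats. By successive conditioning, any $g\omega$ specified triples are all non-exceptional repeats with probability at most $(2\omega/\Gamma)^{g\omega}$. The probability that some $\omega$ addresses in the list sum to zero is thus at most
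\[
\Bigl(\frac{eBK}{\omega}\Bigr)^{\omega}2^{h\omega}\Bigl(\frac{2\omega}{\Gamma}\Bigr)^{g\omega}
=\left[\frac{4eBK}{\omega}\Bigl(\frac{8\omega}{\Gamma}\Bigr)^g\right]^\omega
\le\left[4eK\Bigl(\frac{8B}{\Gamma}\Bigr)^g\right]^\omega\le100^{-\omega}.
\]
Summing over $\omega$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:indist}]
For a complete transcript $\tau$ and $p\in[K]$, let $W_p$ be the set of random rows in which the revealed coordinates of $\Phi(z)$ determine $z_p$. All these rows are open. By linearity, a row with $\omega$ revealed coordinates belongs to at most $\omega$ of the sets $W_p$. Hence $\sum_p|W_p|\le Z$.

Call $(\tau,p)$ \emph{good} if the addresses of the rows in $W_p$ are linearly independent. Draw $\tau$ according to $\Dno$, and draw $p$ uniformly and independently. By~\eqref{eq:exposures} and Markov's inequality, each of the events $Z>BK$ and $|W_p|>B$ has probability at most $1/50$. Together with Claim~\ref{clm:independent}, this gives
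\begin{equation}\label{eq:bad}
\Pr[(\tau,p)\text{ is not good}]\le2/50+1/99<0.06 .
\end{equation}

Let $\chi_{p,v}(w)$ be $1$ if $w$ agrees with the key $(p,v)$, and $-1$ otherwise. Given the key, a random row of $\Dyes$ has density $1+\chi_{p,v}$ with respect to a uniform main row. Since the rows are independent under $\Dno$ given $\tau$,
\[
\frac{\Pr_{\rm yes}[\tau]}{\Pr_{\rm no}[\tau]}=\E_{p,v}\prod_w\Bigl(1+\E_{\rm no}[\chi_{p,v}(w)\mid\tau]\Bigr),
\]
where the product is over the $n/2$ random rows. All the factors are non-negative.

If $w\notin W_p$, then given $\tau$ the bit $z_p$ is uniform and independent of the address. The factor of $w$ is then $1$. If $w\in W_p$, then $\chi_{p,v}(w)$ is determined by $\tau$ and the key. When $(\tau,p)$ is good and $v$ is uniform, the signs $\chi_{p,v}(w)$ for $w\in W_p$ are uniform and independent, so the product has expectation $1$. Consequently,
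\[
\Pr\nolimits_{\rm yes}[\tau]\ \ge\ \Pr\nolimits_{\rm no}[\tau]\cdot\Pr\nolimits_p[(\tau,p)\text{ is good}].
\]
By~\eqref{eq:bad}, the total variation distance between the two distributions of the transcript is less than $0.06$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:general}]
By Claim~\ref{clm:dist}, the acceptance probabilities of a testing algorithm under $\Dyes$ and $\Dno$ differ by at least $1/3-0.01$. The same holds for some setting of its random choices. By Lemma~\ref{lem:indist},
\[
Q(d,\eps)>BKL/400=\Omega\bigl(DK^{2-1/g}L^2\bigr).
\]
Finally, $L=\Omega\bigl(t/(gkrD\eps)\bigr)$ by~\eqref{eq:L}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We use a classical code from affine geometry, a binary relative of the Reed--Muller code.

\begin{claim}\label{clm:code}
Let $r\ge4$ be a power of two, let $k\ge1$, and let $D=r^k$. There is a $(K,D,r-1,D/r)$-code in which $K\ge2$ is a power of two and $K\ge D/(2(2k)^k)$.
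\end{claim}

\begin{proof}
Consider the linear equations stating that a function on $\F_r^k$ sums to zero on every affine line. Every polynomial over $\F_r$ of total degree at most $r-2$ satisfies them, because $\sum_{\zeta\in\F_r}\zeta^i=0$ for $0\le i\le r-2$. The equations have coefficients $0$ and $1$, so their rank over $\F_2$ equals their rank over $\F_r$. The space of $\F_2$-valued solutions therefore has dimension at least
\[
\binom{r-2+k}{k}\ge\max\bigl\{3,\ D/(2k)^k\bigr\}.
\]

Let $K$ be the largest power of two not exceeding the dimension. Choose $K$ points on which the solutions take all possible values, and let $\Phi$ be a linear map that extends values on these points to a solution. At least $r^{k-1}$ lines pass through each of the $K$ points. Removing the point from these lines gives its disjoint recovery sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
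For Item~1, apply Lemma~\ref{lem:general} and Claim~\ref{clm:code} with $r=4$ and $k=g=1$. The conditions~\eqref{eq:cond} become $2\log d+7C\le\Lambda\le d/(32C)$, and the bound is $\Omega(1/\eps^2)$.

If $\Lambda>d^{1/3}$, then Item~2 follows from Item~1, since $d^3/\Lambda^{12}<1/d$. So assume that $\log^4d\le\Lambda\le d^{1/3}$. Let $r$ be the largest power of two with $r\le\Lambda^{1/3}$. Let $k$ be the largest integer with $(2r)^k\Lambda^2\le d$, and let $g=\lceil\log d\rceil$. For large $d$ we have $r\ge4$ and
\[
1\le k\le\frac{3\log d}{\log\Lambda},\qquad gkr=O(\Lambda^{5/6}),\qquad D=r^k\ge\frac{d}{2^k\Lambda^3}.
\]
Both conditions in~\eqref{eq:cond} hold for the code of Claim~\ref{clm:code}, and $K^{1/g}\le2$. Also $8C(gkr^2)^2\le\Lambda^3$ for large $d$. Lemma~\ref{lem:general} gives
\[
Q(d,\eps)\ \ge\ \frac{D^3}{8C\,(2k)^{2k}\,(gkr^2)^2\,\eps^2}\ \ge\ \frac{d^3}{(32k^2)^k\,\Lambda^{12}\,\eps^2}.
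\]
It remains to note that $(32k^2)^k\le(\log d)^{3k}\le d^{\,9\log\log d/\log\Lambda}$.
\end{proof}

\section{Larger values of $\eps$ and locally decodable codes}\label{sec:ldc}

Item~2 of Theorem~\ref{thm:lower} needs $\eps$ to be smaller than every inverse polynomial in $d$, because the recovery sets of Claim~\ref{clm:code} have superlogarithmic size. Better codes would extend the bound to polynomially small $\eps$.

\begin{theorem}\label{thm:ldc}
Suppose that for every $\beta>0$ there is an infinite family of $(K,D,q,t)$-codes with $K,t\ge D^{1-\beta}$ and $q=O(\log D)$. Then for every $0<\gamma<1$ and every sufficiently large constant $C'$, there are infinitely many $d$ such that $Q(d,\eps)\ge d^{3-\gamma}/\eps^2$ for $\eps=d^{-C'}$.
\end{theorem}

\begin{proof}
Let $\beta=\gamma/11$, $g=\lceil1/\beta\rceil$ and $r=2^g$. Take a code from the family for $\beta$. Pad it with zeros so that its length is a power $D=r^k$, and drop message bits so that $K$ is a power of two. This changes the parameters only by constant factors.

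Let $d=\lceil D^{1+2\beta}\rceil$. We have $2^k\le D^\beta$ and $g(kr+q)=O(\log d)$. So~\eqref{eq:cond} holds once $C'$, and then $D$, are large enough. For large $D$, Lemma~\ref{lem:general} gives
\[
\eps^2\,Q(d,\eps)\ \ge\ \Omega\bigl(D^{(1-\beta)(4-\beta)-1}/\log^2D\bigr)\ \ge\ D^{3-5\beta}\ \ge\ d^{3-\gamma}.\qedhere
\]
\end{proof}

A binary linear locally decodable code with a constant number $q$ of queries has $\Omega(D)$ disjoint recovery sets for each message bit~\cite{KT}. Suppose that, for some $\gamma>0$, one could test with $\tilde O(d^{3-\gamma}/\eps^2)$ queries for all polynomially small $\eps$. By Theorem~\ref{thm:ldc}, all such codes would then have length $D\ge K^{1+\Omega(1)}$, with an exponent that does not depend on $q$. The lower bounds of~\cite{KT,KdW} have exponents that tend to $1$ as $q$ grows, and we know of no bound that avoids this. Whether $Q(d,\eps)$ is $d^{3-o(1)}/\eps^2$ for polynomially small $\eps$, and what it is for constant $\eps$, remain open.

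\begin{thebibliography}{99}\small

\bibitem{AIM} S.~Aaronson, R.~Impagliazzo and D.~Moshkovitz. AM with multiple Merlins. CCC, 2014.

\bibitem{AFKK} N.~Alon, W.~Fernandez de la Vega, R.~Kannan and M.~Karpinski. Random sampling and approximation of MAX-CSPs. \emph{J. Comput. Syst. Sci.} 67, 2003.

\bibitem{AMS} N.~Alon, A.~Moitra and B.~Sudakov. Nearly complete graphs decomposable into large induced matchings and their applications. STOC, 2012.

\bibitem{BLWZ} M.-F.~Balcan, Y.~Li, D.~P.~Woodruff and H.~Zhang. Testing matrix rank, optimally. SODA, 2019.

\bibitem{BHHS} B.~Barak, M.~Hardt, T.~Holenstein and D.~Steurer. Subsampling mathematical relaxations and average-case complexity. SODA, 2011.

\bibitem{BS} E.~Blais and C.~Seth. New graph and hypergraph container lemmas with applications in property testing. STOC, 2024.

\bibitem{BOT} A.~Bogdanov, K.~Obata and L.~Trevisan. A lower bound for testing 3-colorability in bounded-degree graphs. FOCS, 2002.

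\bibitem{Bsh23} N.~H.~Bshouty. A note on property testing of the binary rank. arXiv:2301.04406, 2023.

\bibitem{Bsh26} N.~H.~Bshouty. Nonadaptive one-sided testing of binary rank. arXiv:2611.14163, 2026.

\bibitem{CIK} L.~S.~Chandran, D.~Issac and A.~Karrenbauer. On the parameterized complexity of biclique cover and partition. IPEC, 2016.

\bibitem{CPP} M.~Cygan, M.~Pilipczuk and M.~Pilipczuk. Known algorithms for edge clique cover are probably optimal. \emph{SIAM J. Comput.} 45, 2016.

\bibitem{GGR} O.~Goldreich, S.~Goldwasser and D.~Ron. Property testing and its connection to learning and approximation. \emph{J. ACM} 45, 1998.

\bibitem{KT} J.~Katz and L.~Trevisan. On the efficiency of local decoding procedures for error-correcting codes. STOC, 2000.

\bibitem{KdW} I.~Kerenidis and R.~de Wolf. Exponential lower bound for 2-query locally decodable codes via a quantum argument. \emph{J. Comput. Syst. Sci.} 69, 2004.

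\bibitem{Orlin} J.~Orlin. Contentment in graph theory: covering graphs with cliques. \emph{Indag. Math.} 80, 1977.

\bibitem{ParSurvey} M.~Parnas. Mathematical and computational perspectives on the Boolean and binary rank and their relation to the real rank. arXiv:2601.13900, 2026.

\bibitem{Par26} M.~Parnas. Testing the binary rank with polynomial query complexity. arXiv:2609.10496, 2026.

\bibitem{PRS} M.~Parnas, D.~Ron and A.~Shraibman. Property testing of the Boolean and binary rank. \emph{Theory Comput. Syst.} 65, 2021. arXiv:1908.11632.

\bibitem{RS} R.~Rubinfeld and M.~Sudan. Robust characterizations of polynomials with applications to program testing. \emph{SIAM J. Comput.} 25, 1996.

\bibitem{RSz} I.~Z.~Ruzsa and E.~Szemer\'edi. Triple systems with no six points carrying three triangles. \emph{Colloq. Math. Soc. J\'anos Bolyai} 18, 1978.

\bibitem{Sohler} C.~Sohler. Almost optimal canonical property testers for satisfiability. FOCS, 2012.

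\end{thebibliography}

\end{document}
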